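\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\allowdisplaybreaks

\begin{document}

\title[The sum of a prime and an almost prime]{A short proof of an explicit result on the sum of a prime and an almost prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnston and Starichkova showed that each even $N\geq 4$ is a prime plus a number with at most 395 prime factors, and that 31 factors suffice under the generalised Riemann hypothesis. We give a short proof that 31 factors suffice unconditionally. It uses only the large sieve, the Brun--Titchmarsh inequality and classical bounds of Rosser and Schoenfeld, and its numerical steps can be checked by hand.
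\end{abstract}

\maketitle

\section{Introduction}
The first unconditional approximation to Goldbach's conjecture with one prime summand was found by R\'enyi \cite{Renyi} in 1948. We state it using $\Omega(n)$, the number of prime factors of $n$ counted with multiplicity.

\begin{theorem}[R\'enyi]\label{renyithm}
For some absolute constant $K$, each even $N\geq 4$ has the form $p+\eta$ with $p$ prime and $\Omega(\eta)\leq K$.
\end{theorem}

Goldbach's conjecture predicts that $K=1$ is admissible. Chen \cite{Chen} obtained $K=2$ for large $N$, and Bordignon, Johnston and Starichkova \cite{BJS}, following Yamada \cite{Yamada}, showed that $N\geq\exp(\exp(32.7))$ is large enough. Johnston and Starichkova then gave the following values, which are valid for all $N$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{JS}}]\label{jsthm}
Theorem \ref{renyithm} holds with $K=395$. Under the Generalised Riemann Hypothesis (GRH), it holds with $K=31$.
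\end{theorem}

Their proof combines the explicit linear sieve and Bombieri--Vinogradov estimates of \cite{BJS}, an explicit prime number theorem for arithmetic progressions \cite{Bordignon}, and a separate sieve argument for a possible exceptional modulus. Smaller $N$ are covered by the computer-assisted results \cite{HJ,OHP}. Very recently, Li and Shen \cite{LS1,LS2} reached $K=2$ for all $N$. That conclusion is much stronger, but it rests on the proof of GRH announced by Alp\"oge \cite{Alpoge}, on \cite{OHP}, and on extensive machine calculation.

The aim of this paper is a proof of Theorem \ref{jsthm} that needs none of these tools. Both of its assertions are contained in the following unconditional result.

\begin{theorem}\label{mainthm}
For each even $N\geq 4$ there are a prime $p$ and an integer $\eta\geq 2$ such that $N=p+\eta$ and $\Omega(\eta)\leq 31$.
\end{theorem}

The idea is to bound the average of $\Omega(N-p)$. A plain average, estimated by the Brun--Titchmarsh inequality, already handles $\log N\leq 3000$. For larger $N$ we average against a Selberg weight that ignores all primes below $e^{30}$. These primes add only a bounded amount to the average, since the sum of their reciprocals is small. In return, the non-trivial characters in the expansion of the weight all have large conductors and tiny coefficients. We then need no cancellation in any individual character sum over primes, and a crude mean value bound (Proposition \ref{meanprop}) is enough. Zeros of $L$-functions enter only through the bounds of Rosser and Schoenfeld, which concern $\zeta(s)$ alone.

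The ingredients have well-known sources. Averaging the number of prime factors of shifted primes goes back to Erd\H{o}s \cite{Erdos}. Averaging against a square weight is Selberg's idea (see \cite[\S 9]{Bombieri} and \cite{HB}), and the functions $e_r$ below are versions of his pseudocharacters \cite{Selberg}; similar expansions are used in \cite{LS2}. Troublesome primes are also withheld from the sieve in \cite{BJS,JS}, namely those dividing an exceptional modulus. Proposition \ref{meanprop} is a weak, explicit relative of a theorem that Gallagher \cite{Gallagher} deduced from a zero-density estimate. We prove it by Vaughan's method \cite{Vaughan}, with a truncation depending on the conductors rather than on $N$. For related work that avoids $L$-functions, see \cite{Granville,MMT}.

Section \ref{sectnot} fixes notation and states the three results that we quote. Section \ref{sectpre} contains some bounds for sums over primes and the argument for small $N$. In Section \ref{sectmain} we treat large $N$ and prove Theorem \ref{mainthm}, and in Section \ref{sectimp} we indicate where the argument could be sharpened.

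\section{Notation and setup}\label{sectnot}
The letters $p$ and $\ell$ always denote primes, $N\geq 4$ is even, and
\begin{equation*}
    x=N-1,\qquad y=e^{30},\qquad g(\ell)=\sum_{k\geq 1}\frac{1}{\varphi(\ell^k)}=\frac{\ell}{(\ell-1)^2}.
\end{equation*}
A starred sum runs over primitive characters, the trivial character being primitive of conductor 1. We write $\Omega_t(n)$ for the number of prime powers $\ell^k\mid n$ with $\ell\leq t$ and $k\geq 1$. If $p<x$ then $2\leq N-p<x$, so for each positive integer $j$,
\begin{equation}\label{omegaeq}
    \Omega(N-p)\leq\Omega_{x^{1/j}}(N-p)+j-1.
\end{equation}
Note also that a prime $\ell<p$ dividing $N-p$ cannot divide $N$, and so is odd.

We quote the following three theorems. The second part of the first is the large sieve of Bombieri and Davenport \cite{BD}; see \cite[Th\'eor\`eme 8]{Bombieri}.

\begin{theorem}[The large sieve \cite{Bombieri,MV}]\label{lsthm}
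For $t,Q\geq 1$ and complex numbers $a_n$,
\begin{equation}\label{ls1}
    \sum_{q\leq Q}\ \sumstar_{\chi\bmod q}\Big|\sum_{n\leq t}a_n\chi(n)\Big|^2\leq(t+Q^2)\sum_{n\leq t}|a_n|^2.
\end{equation}
Moreover, if $Y>Q$ then
\begin{equation}\label{ls2}
    \sum_{q\leq Q}\ \sumstar_{\chi\bmod q}\Big|\sum_{Y<p\leq t}a_p\chi(p)\Big|^2\leq\frac{t+Y^2}{\log(Y/Q)}\sum_{Y<p\leq t}|a_p|^2.
\end{equation}
\end{theorem}

A matrix and its transpose have the same operator norm. Hence \eqref{ls2} also shows that if $f=\sum\alpha_\chi\chi$ is a combination of distinct primitive characters of conductor at most $Q$, then
\begin{equation}\label{ls3}
    \sum_{Y<p\leq t}|f(p)|^2\leq\frac{t+Y^2}{\log(Y/Q)}\sum_\chi|\alpha_\chi|^2.
\end{equation}

\begin{theorem}[Brun--Titchmarsh {\cite[Theorem 2]{MV}}]\label{btthm}
If $t>d$ and $(a,d)=1$, then at most $2t/(\varphi(d)\log(t/d))$ primes $p\leq t$ satisfy $p\equiv a\pmod d$.
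\end{theorem}

\begin{theorem}[Rosser and Schoenfeld \cite{RS}]\label{rsthm}
For $t\geq 41$ we have $\pi(t)>t/\log t$ and $\theta(t)>t(1-1/\log t)$. For $t>1$ we have $\theta(t)\leq\psi(t)<1.04t$,
\begin{equation*}
    \sum_{p\leq t}\frac{\log p}{p}<\log t\qquad\text{and}\qquad\Big|\sum_{p\leq t}\frac1p-\log\log t-M_0\Big|<\frac{1}{\log^2t},
\end{equation*}
where $M_0=0.26149\ldots$ is the Meissel--Mertens constant.
\end{theorem}

\subsection{List of definitions}\label{sectdef}
The following notation is used in Section \ref{sectmain}, where $x\geq e^{3000}$. Put
\begin{align*}
    &z=x^{0.01}\geq y,\qquad D=x^{0.1},\qquad Z=x^{0.46},\\
    &\rho(p)=\log p\cdot\log(x/p),\qquad T(\chi)=\sum_{Z<p<x}\rho(p)\chi(p),\\
    &P=\prod_{\substack{y<\ell\leq z\\ \ell\nmid N}}\ell,\qquad F(r)=\max\Big\{0,\,1-\frac{\log r}{2\log z}\Big\}.
\end{align*}
For $\ell\mid P$ and $p>Z$, let
\begin{equation*}
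    h(\ell)=\frac{1}{\ell-2},\qquad
    e_\ell(p)=\begin{cases}-1,&\text{if }\ell\mid N-p,\\ h(\ell),&\text{otherwise.}\end{cases}
\end{equation*}
For $r\mid P$, set $h(r)=\prod_{\ell\mid r}h(\ell)$ and $e_r=\prod_{\ell\mid r}e_\ell$. There are exactly $1/h(r)$ primitive characters modulo $r$. Orthogonality modulo each $\ell\mid r$ gives
\begin{equation}\label{chareq}
    e_r(p)=\mu(r)h(r)\sumstar_{\chi\bmod r}\overline{\chi}(N)\chi(p).
\end{equation}
Finally, we define
\begin{align*}
    &W(p)=\sum_{r\mid P}F(r)e_r(p),\qquad G=\sum_{r\mid P}h(r)F(r)^2,\qquad H=\sum_{r\mid P}h(r),\\
    &S_0=\sum_{Z<p<x}\rho(p)W(p)^2,\qquad S_1=\sum_{Z<p<x}\rho(p)W(p)^2\,\Omega_D(N-p).
\end{align*}
The term $r=1$ shows that $G\geq 1$.

\section{Some preliminary results}\label{sectpre}
We begin with three bounds for sums of $g$.

\begin{lemma}\label{glem}
We have
\begin{align}
    \sum_{2<\ell\leq t}g(\ell)&\leq\log\log t+0.6,&&t\geq e^8,\label{g1}\\
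    \sum_{y<\ell\leq t}g(\ell)\log\ell&\leq\log t,&&t\geq y,\label{g2}\\
    \sum_{t<\ell\leq t^{10}}g(\ell)&\leq 2.31,&&t\geq y.\label{g3}
\end{align}
\end{lemma}
\begin{proof}
We combine Theorem \ref{rsthm} with $g(\ell)\leq 1/\ell+2/(\ell-1)^2$. The sum of $2/(\ell-1)^2$ over odd primes is at most $\pi^2/12$, and $M_0-1/2+1/64+\pi^2/12<0.6$. This gives \eqref{g1}. Next,
\begin{equation*}
    \sum_{\ell>y}\frac{2\log\ell}{(\ell-1)^2}<10^{-10}.
\end{equation*}
So the sum in \eqref{g2} is at most $\log t-\frac12\log 2+10^{-10}$, and the sum in \eqref{g3} is at most $\log 10+2/900+10^{-10}<2.31$.
\end{proof}

The next lemma deals with small $N$. It is also a model for the argument in Section \ref{sectmain}.

\begin{lemma}\label{smalllem}
Theorem \ref{mainthm} holds when $x\leq e^{3000}$.
\end{lemma}
\begin{proof}
We have $4=2+2$. If $N\geq 6$ and $x<e^{35}$, then $N-3$ is odd and less than $3^{32}$, so we may take $p=3$.

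Now let $e^{35}\leq x\leq e^{3000}$ and $w=x^{1/4}$. The number of primes in $(w,x)$ is at least $x/\log x-w\geq 0.999x/\log x$. We count how many of them have $d\mid N-p$, where $d$ is a power of a prime $\ell\leq w$. There are none if $\ell\mid N$. Otherwise there are at most $4x/(\varphi(d)\log x)$ when $d\leq\sqrt{x}$, by Theorem \ref{btthm}. For $d>\sqrt x$ we use the trivial bound $x/d$, which sums to at most $2\sqrt{x}$ for each $\ell$. Thus, by \eqref{g1},
\begin{align*}
    \sum_{w<p<x}\Omega_w(N-p)&\leq\frac{4x}{\log x}\sum_{2<\ell\leq w}g(\ell)+2x^{3/4}\\
    &\leq\big(4(\log 750+0.6)+0.02\big)\frac{x}{\log x}<\frac{28.91x}{\log x}.
\end{align*}
As $28.91/0.999<29$, some prime $p<x$ has $\Omega_w(N-p)\leq 28$. Then $\Omega(N-p)\leq 31$ by \eqref{omegaeq} with $j=4$.
\end{proof}

\section{The unconditional result}\label{sectmain}
We now assume that $x\geq e^{3000}$ and use the notation of Section \ref{sectdef}. The ratio $S_1/S_0$ is a weighted average of $\Omega_D(N-p)$, and our goal is to show that it is less than 23.

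\subsection{A mean value bound for $T(\chi)$}
The important feature of the following estimate is that it loses no power of $\log x$.

\begin{proposition}\label{meanprop}
For $y\leq Q\leq x^{1/25}$,
\begin{equation*}
    \sum_{1<q\leq Q}\ \sumstar_{\chi\bmod q}|T(\chi)|\leq x\sqrt{Q}.
\end{equation*}
\end{proposition}
\begin{proof}
Throughout the proof, $\chi$ runs over the characters in the statement. There are at most $Q^2$ of them, and the sum of each over any interval has modulus at most $Q-1$.

For an arithmetic function $u$, write $A_u(t,\chi)=\sum_{n\leq t}u(n)\chi(n)$. Since $\log(x/(mk))=\int_m^{x/k}\mathrm{d}t/t$, any two arithmetic functions $u$, $v$ satisfy
\begin{equation}\label{conveq}
    \sum_{n\leq x}(u*v)(n)\chi(n)\log\frac xn=\int_1^xA_u(t,\chi)A_v(x/t,\chi)\frac{\mathrm{d}t}{t}.
\end{equation}
Let $a(n)=\mu(n)$ for $n\leq Q^2$ and $a(n)=0$ otherwise, and let $b=(\mu-a)*1$. From $\Lambda=\mu*\log$ and $\log=1*\Lambda$ we get
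\begin{equation}\label{vaughaneq}
    \Lambda=a*\log+b*\Lambda.
\end{equation}
Here $b(n)=0$ for $n\leq Q^2$, and $|b|$ is at most the divisor function $\tau$. Also, for $t\geq 1$,
\begin{equation}\label{beq}
    |A_b(t,\chi)|=\Big|1-\sum_{d\leq Q^2}\mu(d)\chi(d)\sum_{k\leq t/d}\chi(k)\Big|\leq Q^3.
\end{equation}
Moreover $|A_a(t,\chi)|\leq Q^2$, and $|A_{\log}(t,\chi)|\leq Q\log t$ by partial summation.

The sum $T(\chi)$ differs from $\sum_{n\leq x}\Lambda(n)\chi(n)\log(x/n)$ only in terms where $n$ is a power of a prime not exceeding $\sqrt{x}$. These contribute at most $\sqrt{x}\log^2x$. Hence \eqref{conveq} and \eqref{vaughaneq} give
\begin{equation}\label{Teq}
    \sum_\chi|T(\chi)|\leq Q^2(\sqrt{x}+Q^3)\log^2x+\int_{Q^2}^x\sum_\chi|A_b(t,\chi)A_\Lambda(x/t,\chi)|\frac{\mathrm{d}t}{t}.
\end{equation}
The first term on the right is at most $x$. By \eqref{beq} and $|A_\Lambda(x/t,\chi)|\leq 1.04x/t$, the range $t>Q^5$ contributes at most $1.04x$ to the integral.

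Suppose then that $Q^2\leq t\leq Q^5$. By \eqref{ls1} and the elementary bound $\sum_{n\leq t}\tau(n)^2\leq t(1+\log t)^3$,
\begin{equation*}
    \sum_\chi|A_b(t,\chi)|^2\leq 2t^2(6\log Q)^3\leq\big(21t\log^{3/2}Q\big)^2.
\end{equation*}
Put $s=x/t$, so that $s\geq Q^{20}$. The powers of primes not exceeding $\sqrt{s}$ contribute at most $\sqrt{s}\log s$ to each $A_\Lambda(s,\chi)$. To the remaining terms we apply \eqref{ls2} with $Y=\sqrt{s}$, obtaining
\begin{equation*}
    \Big(\sum_\chi|A_\Lambda(s,\chi)|^2\Big)^{1/2}\leq Q\sqrt{s}\log s+\Big(\frac{2s\cdot 1.04s\log s}{0.45\log s}\Big)^{1/2}\leq 3s.
\end{equation*}
By the Cauchy--Schwarz inequality, the range $Q^2\leq t\leq Q^5$ therefore contributes at most $63x\log^{3/2}Q\cdot 3\log Q$ to \eqref{Teq}. In total,
\begin{equation*}
    \sum_\chi|T(\chi)|\leq 200x\log^{5/2}Q.
\end{equation*}
This is at most $x\sqrt{Q}$, because $200\cdot 30^{5/2}<10^6<e^{15}$ and $\sqrt Q/\log^{5/2}Q$ increases for $Q\geq e^{30}$.
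\end{proof}

\subsection{A lower bound for $S_0$}
We expand $W^2$ in characters and apply Proposition \ref{meanprop}.

\begin{proposition}\label{lowerprop}
We have $S_0\geq 0.98Gx$.
\end{proposition}
\begin{proof}
Since $e_\ell$ takes only the values $-1$ and $h(\ell)$, it satisfies
\begin{equation*}
    e_\ell^2=h(\ell)+(h(\ell)-1)e_\ell.
\end{equation*}
We use this in each product $e_re_{r'}$, at every prime dividing $(r,r')$. The result is $W^2=\sum_{q\mid P}c_qe_q$, where
\begin{equation*}
    c_q=\sum_{q=q_1q_2q_3}\ \prod_{\ell\mid q_3}(h(\ell)-1)\sum_{k\mid P/q}h(k)F(kq_1q_3)F(kq_2q_3).
\end{equation*}
In particular $c_1=G$. As $F$ vanishes beyond $z^2$, we have $c_q=0$ for $q>z^4=x^{1/25}$. As $F$ is non-negative and non-increasing, the sum over $k$ lies in $[0,G]$. Every prime factor of $q$ exceeds $y$, so
\begin{equation*}
    |c_q|h(q)\leq G\prod_{\ell\mid q}\frac{3}{\ell-2}\leq Gq^{-3/4}.
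\end{equation*}
It now follows from \eqref{chareq} that
\begin{equation*}
    \frac{S_0}{G}\geq\sum_{Z<p<x}\rho(p)-\sum_{y<q\leq z^4}q^{-3/4}\sumstar_{\chi\bmod q}|T(\chi)|.
\end{equation*}
By Theorem \ref{rsthm}, the first sum is
\begin{equation*}
    \int_Z^x(\theta(t)-\theta(Z))\frac{\mathrm{d}t}{t}\geq 0.999(x-Z)-1.04Z\log x\geq 0.99x.
\end{equation*}
In the second sum we write $q^{-3/4}=\frac34\int_q^\infty Q^{-7/4}\,\mathrm{d}Q$ and apply Proposition \ref{meanprop} with $\min\{Q,z^4\}$ in place of $Q$. This bounds the sum by
\begin{equation*}
    \frac34\int_y^\infty x\sqrt{Q}\cdot Q^{-7/4}\,\mathrm{d}Q=3xy^{-1/4}<0.01x.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
A Siegel zero could make one of the sums $T(\chi)$ nearly as large as $x$. This would do no harm, since its coefficient in $S_0/G$ is at most $y^{-3/4}$.
\end{remark}

\subsection{An upper bound for $S_1$}
We first compare the normalising sums $G$ and $H$.

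\begin{lemma}\label{GHlem}
We have $H\leq 4G$.
\end{lemma}
\begin{proof}
Choose a divisor $r$ of $P$ at random, with probability $h(r)/H$. A prime $\ell\mid P$ divides $r$ with probability $h(\ell)/(1+h(\ell))=1/(\ell-1)\leq g(\ell)$. By \eqref{g2}, the mean of $\log r$ is at most $\log z$. Hence the mean of $F(r)$ is at least $1/2$, and $G/H$, which is the mean of $F(r)^2$, is at least $1/4$.
\end{proof}

Next we bound the total weight of those $p$ for which $N-p$ is divisible by a given prime power. Put $\kappa(\ell)=\log\ell/\log z$ if $y<\ell\leq z$, and $\kappa(\ell)=1$ otherwise.

\begin{lemma}\label{dlem}
If $d\leq D$ is a power of a prime $\ell\nmid N$, then
\begin{equation*}
    \sum_{\substack{Z<p<x\\ d\mid N-p}}\rho(p)W(p)^2\leq\frac{3\kappa(\ell)}{\varphi(d)}Gx.
\end{equation*}
\end{lemma}
\begin{proof}
For $p$ in the sum we have $W(p)=\sum_r\beta_re_r(p)$, where $r$ runs over the divisors of $P$ that are coprime to $\ell$ and less than $z^2$. Indeed, if $\ell\nmid P$ we take $\beta_r=F(r)$. If $\ell\mid P$ then $e_\ell(p)=-1$, and we take $\beta_r=F(r)-F(r\ell)$, which lies between 0 and $\kappa(\ell)/2$. In both cases
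\begin{equation}\label{betaeq}
    \sum_rh(r)\beta_r^2\leq\kappa(\ell)G,
\end{equation}
where in the second case we used Lemma \ref{GHlem} and $\kappa(\ell)^2\leq\kappa(\ell)$.

For $p>Z$, let $f(p)=W(p)$ if $d\mid N-p$ and $f(p)=0$ otherwise. By orthogonality modulo $d$ and \eqref{chareq},
\begin{equation*}
    f(p)=\sum_r\frac{\mu(r)h(r)\beta_r}{\varphi(d)}\sum_{\chi\bmod d}\ \sumstar_{\chi'\bmod r}\overline{\chi\chi'}(N)\,\chi\chi'(p).
\end{equation*}
Since $(r,d)=1$, the products $\chi\chi'$ are induced by distinct primitive characters. These have conductor at most $Dz^2=x^{0.12}$, and take the same values as $\chi\chi'$ at primes $p>Z$. Each $r$ accounts for $\varphi(d)/h(r)$ characters, so by \eqref{betaeq} the squared moduli of the coefficients sum to at most $\kappa(\ell)G/\varphi(d)$. We now apply \eqref{ls3} with $Y=Z$ and $Q=x^{0.12}$ to get
\begin{align*}
    \sum_{Z<p<x}\rho(p)f(p)^2&\leq\log x\int_Z^x\sum_{Z<p\leq t}f(p)^2\,\frac{\mathrm{d}t}{t}\\
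    &\leq\frac{x+Z^2\log x}{0.34}\cdot\frac{\kappa(\ell)G}{\varphi(d)}\leq\frac{3\kappa(\ell)}{\varphi(d)}Gx.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{upperprop}
We have $S_1\leq 22Gx$.
\end{proposition}
\begin{proof}
We sum over the prime powers $d=\ell^k$ counted by $\Omega_D(N-p)$. Only primes $\ell\nmid N$ occur, because $p>D$. Those $d\leq D$ are covered by Lemma \ref{dlem}. Splitting the range of $\ell$ at $y$ and $z$, and using \eqref{g1}--\eqref{g3}, we see that they contribute at most
\begin{equation*}
    3Gx\sum_{2<\ell\leq D}\kappa(\ell)g(\ell)\leq 3Gx\big((\log 30+0.6)+1+2.31\big)\leq 21.96Gx.
\end{equation*}
For $d>D$ we have $k\geq 2$, and trivial bounds suffice. At most $x/d$ primes $p<x$ have $d\mid N-p$. Also $\rho(p)W(p)^2\leq z^4\log^2x$, since $|e_r(p)|\leq 1$. So these $d$ contribute at most
\begin{equation*}
    xz^4\log^2x\sum_{\ell\leq D}\frac{2}{\max\{D,\ell^2\}}\leq\frac{6xz^4\log^2x}{\sqrt{D}}=6x^{0.99}\log^2x\leq 0.04x.
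\end{equation*}
The result follows as $G\geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{smalllem} we may assume that $x\geq e^{3000}$. Propositions \ref{lowerprop} and \ref{upperprop} then give
\begin{equation*}
    S_1\leq 22Gx<23\cdot 0.98Gx\leq 23S_0.
\end{equation*}
The weights $\rho(p)W(p)^2$ are non-negative, so some prime $p<x$ has $\Omega_D(N-p)\leq 22$. By \eqref{omegaeq} with $j=10$, the integer $\eta=N-p\geq 2$ satisfies $\Omega(\eta)\leq 22+9=31$.
\end{proof}

\section{Possible improvements}\label{sectimp}
The parameters were chosen to reach $K=31$ with simple arithmetic. We mention two places where the argument is wasteful.

\subsection{The choice of parameters}
The bound in Proposition \ref{meanprop} is much weaker than the bound $200x\log^{5/2}Q$ found in its proof, and Lemma \ref{dlem} replaces $\kappa(\ell)^2$ by $\kappa(\ell)$. Keeping the stronger forms would allow a smaller $y$ and would lower the cost of the sifted primes. The exponents defining $z$, $D$ and $Z$ have not been optimised either. Any gain would have to be matched by lowering the threshold in Lemma \ref{smalllem} and by treating $x<e^{35}$ more carefully.

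\subsection{The unsifted primes}
More than half of our bound for $S_1$ comes from the primes $\ell\leq y$. Sifting some of them would require information on characters of small conductor, and the large sieve upper bound would still lose a constant factor on the rest. The method thus seems better suited to a short proof than to values of $K$ near that in Chen's theorem.

\end{document}
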